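\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Lax representations of least size for dynamics splitting on $n$ tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The least size of a rational Lax matrix which linearizes the general dynamics on $n$ elliptic tori, or the motion of $n$ Euler tops, is shown to be $2\lceil n/2\rceil$. Matrices of this size are built explicitly from hyperelliptic covers. Smaller ones are excluded by means of traces of holomorphic forms. For tori in Legendre form, a $2\times2$ representation with three degrees of freedom is also given.
\end{abstract}

\vskip 1cm
{\bf Introduction.} Many integrable systems become, in suitable variables, a collection of independent motions on elliptic curves. Examples are two of the integrable H\'enon--Heiles systems \cite{rgg}, some quartic potentials \cite{rrg}, and families of uncoupled tops, pendulums or anharmonic oscillators. The usual Lax matrix of such a system has one $2\times2$ block for each of the $n$ tori \cite{van,rgg}, and so has size $2n$. This construction is still in use \cite{ff}, since the $2\times2$ matrices of \cite{mum,bd} require all separated coordinates to move on one curve. Enolskii and Salerno \cite{es} reached size two for $n=2$ by passing to a genus two curve which covers both tori, and they proposed to extend the method to more degrees of freedom. For the H\'enon--Heiles system their matrix involves roots of cubic equations in the integrals and square roots of functions of the coordinates. One may therefore ask whether a $2\times2$ matrix can be rational in the phase variables, and how small a Lax matrix can be for $n$ tori.

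In this paper both questions are answered. For the general system, in which both Weierstrass invariants of each torus are integrals of motion, the least size of a nondegenerate rational Lax matrix is exactly $2\lceil n/2\rceil$. The lower bound holds for every $n$, for reducible as well as irreducible spectral curves, and for a spectral parameter on any fixed curve. If algebraic dependence on the integrals is allowed, as in \cite{es}, size two suffices for three tori. As an illustration we show that the H\'enon--Heiles system treated in \cite{es} has a nondegenerate rational $2\times2$ representation if and only if its harmonic term is present.

The covers used below come from the theory of quadratic twists \cite{mes,kw,rs,im}, and the matrices are assembled by composition of divisors in Mumford's form \cite{mum,can}. The main new point is the lower bound. The known bounds for the gonality of curves on very general abelian varieties \cite{pir,voi,mar} do not apply to products of tori, and we know of no earlier determination of the least size. Our proof combines the trace argument of Alzati and Pirola \cite{ap} with monomial valuations, used as in the theory of essential dimension \cite{br}. A count of zero sums in a finite abelian group then makes the bound exact.

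\medskip
{\bf Reduction.} Let $E_i$, $i=1,\dots,n$, be the tori $y^2=f_i(x)$, where $f_i$ is a monic cubic with simple roots. The dynamics on $T=E_1\times\dots\times E_n$ is
\begin{equation}
\dot q_i=2\nu_ip_i,\qquad \dot p_i=\nu_if_i'(q_i),\qquad p_i^2=f_i(q_i),
\label{dyn}
\end{equation}
with arbitrary nonzero constants $\nu_i$. By the {\it general system} we mean the case
\begin{equation}
f_i=x^3+a_ix+b_i,\qquad b_i=p_i^2-q_i^3-a_iq_i,
\label{gen}
\end{equation}
where $q_i,p_i,a_i$ are coordinates on ${\bf C}^{3n}$ and $\dot a_i=0$. This is the set of equations $\dddot q_i=12\nu_i^2q_i\dot q_i$, and its integrals are $a_i,b_i$.

Suppose that a curve
\begin{equation}
\mu^2=F(\lambda),
\label{curve}
\end{equation}
where $F$ is a polynomial and not a square, is mapped onto each torus by
\begin{equation}
\pi_i:\quad x=\frac{P_i(\lambda)}{R_i(\lambda)},\quad y=\frac{\mu}{G_i(\lambda)},\qquad F=G_i^2\,f_i(P_i/R_i).
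\label{cov}
\end{equation}
Here $P_i,R_i$ are coprime polynomials and $G_i$ is rational. We call the covers {\it independent} if the differentials $\pi_i^*(dx/y)$ are linearly independent. For one torus we take $P_1=\lambda$, $R_1=G_1=1$.

For two tori (\ref{gen}) we use the curve of Mestre and of Kuwata and Wang \cite{mes,kw}. Assume that
\begin{equation}
a_1a_2b_1b_2\,(a_1^3b_2^2-a_2^3b_1^2)\ne0,
\label{cond}
\end{equation}
and put $P=b_2-b_1\lambda^6$, $S=a_1\lambda^4-a_2$. By (\ref{cond}), $P$ is prime to $\lambda S$. The identity $(a_1\lambda^4-a_2)P+(b_1\lambda^6-b_2)S=0$ shows that (\ref{cov}) holds with
\begin{equation}
\begin{gathered}
P_1=P_2=P,\quad R_1=\lambda^2S,\quad R_2=S,\quad G_1=\lambda^3S^2,\quad G_2=S^2,\\
F=S\,(P^3+a_2PS^2+b_2S^3).
\end{gathered}
\label{two}
\end{equation}
The polynomial $F$ has degree $22$, and the roots of $S$ are simple roots of $F$. The involution $(\lambda,\mu)\mapsto(-\lambda,\mu)$ changes the sign of $\pi_1^*(dx/y)$ and preserves $\pi_2^*(dx/y)$. Hence the covers are independent.

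For three tori we take the Legendre form $f_i=x(x-1)(x-c_i)$ with distinct $c_i$, and put
\[
g=(\lambda-c_1)(\lambda-c_2)(\lambda-c_3),\qquad w_i=(\lambda-c_i)^2-g'(c_i).
\]
One has $w_1-w_2=2(c_2-c_1)(\lambda-c_3)$ and $w_1+w_2=2(\lambda-c_1)(\lambda-c_2)$, and likewise for the other pairs. Thus $P=w_i^2+4c_ig$ does not depend on $i$. With $R=4g$ we obtain (\ref{cov}) for
\begin{equation}
P_i=P,\quad R_i=R,\quad G_i=R^2/w_i,\quad F=RP(P-R),\quad \deg F=11.
\label{three}
\end{equation}
No $w_i$ vanishes at a root of $g$. So $P$ is prime to $R$, and the $w_i$ are pairwise coprime. The differentials $\pi_i^*(dx/y)=R^2\,d(P/R)/(\mu w_i)$ are therefore independent. This is the familiar device of making the ratios $(x-c_i)/(x-c_j)$ squares, cf.\ \cite{rs,im}.\footnote{A lemma in section 2 of the arXiv version of \cite{ilz} excludes such a curve for three very general tori. The count made there overlooks multiple covers of rational curves on the Kummer surface of $E_1\times E_2$. In (\ref{three}) the $\lambda$--line is such a double cover, with branch points depending on $c_3$.}

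\medskip
{\bf Lax representation.} A {\it rational Lax representation} of size $N$ is an equation
\begin{equation}
\dot L(\lambda)=[M(\lambda),L(\lambda)],
\label{lax}
\end{equation}
valid by virtue of (\ref{dyn}), for $N\times N$ matrices rational in $\lambda$ and in the phase variables. We require that $\det(\mu-L)$ have no repeated factor. Let $C$ be the smooth complete model of the spectral curve, which may be disconnected. The eigenvectors of $L$ form a line bundle on $C$, and this gives the eigenvector map from an invariant torus $T$ to ${\rm Pic}\,C$ \cite{avm,gr85}. The representation is {\it nondegenerate} if, for generic values of the integrals, the generic fibres of this map are finite.

This condition says that the Lax equation linearizes the whole motion. Without it size has no meaning, since one can put all the integrals on the diagonal of a triangular $2\times2$ matrix and all the phase variables above it.

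Given the covers (\ref{cov}), set
\begin{equation}
U_i=P_i-q_iR_i,\qquad U=U_1\cdots U_n.
\label{u}
\end{equation}
At a generic point of $T$ the roots of $U$ are simple and avoid the zeros and poles of $F$ and of the $G_i$. Let $V$ be the polynomial of degree less than $\deg U$ such that
\begin{equation}
V=G_ip_i\quad\mbox{at the roots of }U_i,\qquad i=1,\dots,n.
\label{v}
\end{equation}
By (\ref{cov}), $V^2=F$ at the roots of $U$, so that $W=(F-V^2)/U$ is a polynomial. We take
\begin{equation}
L=\begin{pmatrix}V&U\\W&-V\end{pmatrix},\qquad
M=\begin{pmatrix}A&B\\D&-A\end{pmatrix},
\label{lm}
\end{equation}
\begin{equation}
A=\sum_i\nu_i\frac{R_i(V-G_ip_i)}{G_iU_i},\qquad
B=\sum_i\nu_i\frac{R_iU}{G_iU_i},\qquad
D=\frac{BW-\dot V}{U},
\label{abd}
\end{equation}
where $\dot V$ is computed from (\ref{dyn}).

\medskip
{\bf Proposition 1.} {\it If the covers (\ref{cov}) are independent, then (\ref{lm}) is a nondegenerate Lax representation of (\ref{dyn}) with spectral curve (\ref{curve}). The matrix $L$ is polynomial in $\lambda$, and the poles of $M$ do not move. In particular, (\ref{two}) gives a $2\times2$ representation for two tori, rational in $q_i,p_i,a_i$, and (\ref{three}) gives one for three tori, rational in $q_i,p_i,c_i$.}

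\medskip
To prove this we write (\ref{lax}) as
\[
\dot U=2AU-2BV,\qquad \dot V=BW-DU,\qquad \dot W=2DV-2AW.
\]
The first equation holds because both sides equal $-2\sum_i\nu_ip_iR_iU/U_i$. The second is the definition of $D$. The third follows from these two on differentiating $V^2+UW=F$. By (\ref{v}), $A$ and $B$ are regular at the roots of $U$. So is $D=(\dot W+2AW)/(2V)$, since $V\neq0$ there. The finite poles of $M$ thus lie among the zeros and poles of the $G_i$. Rationality follows from the Chinese remainder theorem applied to (\ref{v}).

The eigenvector of $L$ is $(U,\mu-V)^t$. Away from $\lambda=\infty$ the function $(\mu-V)/U=W/(\mu+V)$ has simple poles at the points $U=0$, $\mu=-V$, and no others. Its polar divisor over $\lambda=\infty$ is the same for all generic points of $T$. Up to sign and translation, the eigenvector map therefore sends a point of $T$ to the class of $\sum_i\pi_i^*(q_i,-p_i)$. The homomorphism $\sum_i\pi_i^*:T\to{\rm Jac}\,C$ is dual to the homomorphism ${\rm Jac}\,C\to T$ induced by the $\pi_i$. The latter is surjective by independence, so the former has finite kernel. \hfill$\Box$

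\medskip
For two tori the interpolation (\ref{v}) can be done in closed form:
\begin{equation}
\begin{gathered}
U_1=P-q_1\lambda^2S,\qquad U_2=P-q_2S,\\
V=\frac{S\,(p_2U_1-\lambda^3p_1U_2)-\kappa\,U_1U_2}{q_2-\lambda^2q_1},\\
\kappa=\frac{(a_1q_2^2-a_2q_1^2)(q_1p_2-\lambda q_2p_1)}{q_1^3p_2^2-q_2^3p_1^2}.
\end{gathered}
\label{expl}
\end{equation}
Indeed, at $\lambda^2=q_2/q_1$ we have $U_1=U_2=(q_1^3p_2^2-q_2^3p_1^2)/q_1^3$, and the numerator of $V$ vanishes. So $V$ is a polynomial of degree at most $11$, and (\ref{v}) follows from $U_1-U_2=S(q_2-\lambda^2q_1)$.

No integral is lost in this representation. The curve (\ref{curve}) leaves only countably many possibilities for the moduli of $E_1,E_2$, and the extreme coefficients of $F$ are $-a_1b_1^3$ and $-a_2b_2^3$. Hence $L$ determines a generic phase point up to finitely many choices, and near such a point (\ref{lax}) is equivalent to (\ref{dyn}).

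Proposition 1 and its proof remain valid if the $\nu_i$ are integrals of motion. Any three tori are isogenous to Legendre tori with distinct $c_i$, and isogenies preserve linear flows. So every dynamics splitting on three tori has a nondegenerate $2\times2$ representation with algebraic dependence on the integrals. This extends the result of \cite{es} to three degrees of freedom.

\medskip
{\bf The least size.} We say that (\ref{dyn}) has {\it free scales of order} $r\in\{2,4,6\}$ if
\begin{equation}
E_i:\quad y^2=x^3+\alpha_is_i^4x+\beta_is_i^6,\qquad s_i^r=h_i,
\label{tw}
\end{equation}
with the following conventions.
\begin{itemize}
\item The integrals $h_1,\dots,h_n$ are algebraically independent over a field ${\cal F}_0\supset{\bf C}$, generated by the remaining integrals, which contains all $\alpha_i,\beta_i,\nu_i$.
\item We have $\beta_i=0$ if $r=4$ and $\alpha_i=0$ if $r=6$, so that (\ref{tw}) is defined over $K_0={\cal F}_0(h_1,\dots,h_n)$.
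\item The rational functions on the phase space are the rational functions on $T$ over $K_0$.
\end{itemize}
The general system has free scales of order two, with $h_i=b_i/a_i$ and $\alpha_i=\beta_i=a_i^3/b_i^2$. The substitution $X=x/s_i^2$, $Y=y/s_i^3$ takes $E_i$ to the torus
\[
\bar E_i:\quad Y^2=X^3+\alpha_iX+\beta_i,
\]
which does not depend on $h$. We can now state our principal result.

\medskip
{\bf Proposition 2.} {\it A nondegenerate rational Lax representation of a system with $n$ free scales of order $r$ has size $N\ge n$, and $N\ge n+1$ unless $r$ divides $n$. For the general system (\ref{dyn}), (\ref{gen}) the least size of such a representation is exactly
\[
N=2\lceil n/2\rceil .
\]}

For $r=2$ the lower bound reads $N\ge2\lceil n/2\rceil$. It is attained by grouping the tori in pairs and taking the direct sum of the matrices of Proposition 1, with one more $2\times2$ block when $n$ is odd. The blocks have distinct spectral curves, and the eigenvector map is the product of those of the blocks. The lower bound itself rests on the following statement.

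\medskip
{\bf Lemma.} {\it Let ${\cal F}\supset{\cal F}_0$ be algebraically closed, let $K={\cal F}(h_1,\dots,h_n)$ be the field of rational functions in $h$, and let $K'$ be a field extension of $K$ of degree $k$. Let $I_0$ be the set of those $i$ for which $E_i(K')$ contains a point of infinite order. Then $|I_0|\le k$, and $|I_0|\le k-1$ unless $r$ divides $k$.}

\medskip
We first deduce Proposition 2. On $\bar E_1\times\dots\times\bar E_n$ the flow is linear with velocity $(\nu_1s_1,\dots,\nu_ns_n)$. This product has only countably many abelian subvarieties, so for very general $s$ the trajectories are Zariski dense. Hence every rational integral lies in $K_0$, and the spectral curve $C$ is defined over $K_0$.

The eigenvector is a rational map from $C\times T$ to ${\bf P}^{N-1}$. It defines a line bundle ${\cal L}$ on the smooth variety $C\times T$, and the eigenvector map is $\xi\mapsto{\cal L}|_{C\times\xi}$. This is a morphism on all of $T$ and a translate of a homomorphism. By nondegeneracy it is not constant on any axis $E_i\subset T$.

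Restrict ${\cal L}$ to $C\times E_i$. To each point of $C$ there corresponds a divisor class on $E_i$, and its sum in the group law gives a morphism $\rho_i:C\to E_i$ defined over $K_0$. Suppose that $\rho_i$ is constant on every geometric component of $C$. By the seesaw principle, ${\cal L}$ is then a product of bundles pulled back from the two factors on each component of $C\times E_i$. The eigenvector map would be constant on $E_i$, which is excluded. So $\rho_i$ is nonconstant on some component, and its value at the generic point of that component has infinite order.

Now let ${\cal F}$ be the algebraic closure of ${\cal F}_0(\lambda)$, and factor $\det(\mu-L)$ over $K={\cal F}(h)$. The irreducible factors define fields $K_j'$ of degrees $k_j$, with $\sum_jk_j=N$. We have just shown that each $E_i$ has a point of infinite order over some $K_j'$. The Lemma gives $n\le\sum_jk_j=N$. Equality requires $r$ to divide every $k_j$, and hence $n$. \hfill$\Box$

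\medskip
The proof of the Lemma takes five steps.

{\it (i) Expansions.} Order ${\bf Q}^n$ lexicographically. Let $\Omega$ be the field of formal series $\sum c_\gamma h^\gamma$ with $c_\gamma\in{\cal F}$, $\gamma\in{\bf Q}^n$ and well ordered support. It is algebraically closed \cite{mac}, and it contains $K$ and $s_i=h_i^{1/r}$. Let $v$ denote the least exponent of a series. Differentials are taken termwise:
\[
dh^\gamma=h^\gamma\langle\gamma\rangle,\qquad\langle\gamma\rangle=\sum_j\gamma_j\,dh_j/h_j .
\]
Let ${\cal S}$ be the set of the $k$ embeddings $K'\to\Omega$ over $K$. A character $\chi:{\bf Q}^n/{\bf Z}^n\to{\cal F}^*$ acts on $\Omega$ by $h^\gamma\mapsto\chi(\gamma)h^\gamma$. It fixes $K$, and so permutes ${\cal S}$.

For $\sigma_0\in{\cal S}$ let $\Gamma\supset{\bf Z}^n$ be the group generated by all exponents which occur in $\sigma_0(K')$. We have $\chi\sigma_0=\sigma_0$ exactly when $\chi$ is trivial on $\Gamma$. Characters extend from subgroups, so the orbit ${\cal O}$ of $\sigma_0$ is in bijection with the characters of $\Lambda=\Gamma/{\bf Z}^n$. Thus $\Lambda$ is finite, of order $e=|{\cal O}|$.

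Fix a prime $\ell$ dividing $r$, and let $\ell^c$ be its exact power in $r$. If $r\nmid k$, we choose $\ell$ so that $\ell^c\nmid k$. Since $k$ is the sum of the sizes of the orbits, we can then choose $\sigma_0$ so that $\ell^c\nmid e$. If $r\mid k$, both choices are arbitrary.

{\it (ii) Leading terms.} Let $\varepsilon_i$ be the unit vectors. The $\varepsilon_i/r$ form a basis of the space $r^{-1}{\bf Z}^n/\ell r^{-1}{\bf Z}^n\cong({\bf Z}/\ell)^n$. Let $Z$ be the image of $\Gamma\cap r^{-1}{\bf Z}^n$ in this space, and put $m=\dim Z$. Then $Z$ is a quotient of a subgroup of $\Lambda$. An element of $r^{-1}{\bf Z}^n/{\bf Z}^n$ with nonzero image has order divisible by $\ell^c$, and therefore
\begin{equation}
m=0\quad\mbox{if }r\nmid k.
\label{m0}
\end{equation}
Choose $I\subset I_0$, with $|I|\ge|I_0|-m$, such that the $\varepsilon_i/r$, $i\in I$, are linearly independent modulo $Z$.

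For $i\in I$ take a point $(x_i,y_i)\in E_i(K')$ of infinite order. Each $\sigma\in{\cal S}$ gives a point and a differential
\[
(X_i^\sigma,Y_i^\sigma)=\left(\frac{\sigma x_i}{s_i^2},\frac{\sigma y_i}{s_i^3}\right)\in\bar E_i(\Omega),\qquad
\omega_i^\sigma=\frac{dX_i^\sigma}{Y_i^\sigma}.
\]
Since $\varepsilon_i/r\notin\Gamma$, some character is trivial on $\Gamma$ and multiplies $s_i$ by a root of unity $\zeta\ne1$. It acts on the point with $\sigma=\sigma_0$ as the nontrivial automorphism $(X,Y)\mapsto(\zeta^{-2}X,\zeta^{-3}Y)$ of $\bar E_i$. It does not change the reduction of this point in $\bar E_i({\cal F})$ with respect to $v$. The reduction is thus a fixed point of the automorphism, and so has finite order.

Replacing $(x_i,y_i)$ by a multiple, we may assume that the reduction is the origin. It is then the origin for all $\sigma\in{\cal O}$, because characters preserve $v$. At the origin $z=X/Y$ is a local parameter, and $dX/Y$ is $dz$ times a function with the value $-2$. At our point $z=s_i\,\sigma(x_i/y_i)\neq0$. Put
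\[
\psi_i=v\big(\sigma_0(x_i/y_i)\big)\in\Gamma,\qquad\gamma_i=\psi_i+\varepsilon_i/r>0 .
\]
Then for $\sigma=\chi\sigma_0\in{\cal O}$
\begin{equation}
\omega_i^\sigma=\chi(\psi_i)\,C_i\,h^{\gamma_i}\langle\gamma_i\rangle+\mbox{higher terms},
\label{lead}
\end{equation}
where $C_i\in{\cal F}^*$ does not depend on $\chi$. The vectors $\gamma_i$, $i\in I$, are linearly independent over ${\bf Q}$. Indeed, a relation $\sum n_i\gamma_i=0$ with coprime integers gives $\sum n_i\varepsilon_i/r\in\Gamma$. By the choice of $I$, all $n_i$ are then divisible by $\ell$, a contradiction.

{\it (iii) Traces.} For every nonempty $J\subset I$,
\begin{equation}
\sum_{\sigma\in{\cal S}}\ \bigwedge_{i\in J}\omega_i^\sigma=0.
\label{abel}
\end{equation}
To see this, note that $K'\otimes_K{\cal F}(s_1,\dots,s_n)$ is a product of function fields of smooth projective varieties. Each of them has a generically finite morphism to the space ${\bf P}^n$ with affine coordinates $s_i$, and a morphism to $\prod_{i\in J}\bar E_i$. The left side of (\ref{abel}) is the sum of the traces to ${\bf P}^n$ of the holomorphic forms pulled back from this product. By Abel's theorem in its general form, the trace of a holomorphic form under a generically finite morphism of smooth projective varieties is holomorphic \cite{gr76}. On ${\bf P}^n$ such a form of positive degree is zero.

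{\it (iv) Zero sums are short.} Call $J\subset I$ a {\it zero sum} if $\sum_{i\in J}\psi_i=0$ in $\Lambda$. We claim that
\begin{equation}
|J|\le k-e\quad\mbox{for every zero sum }J.
\label{short}
\end{equation}
Adjoin symbols $\theta_i$ which anticommute with each other and with the differentials. The elements $\eta_i^\sigma=\theta_i\omega_i^\sigma$ commute and have square zero. Put
\[
\eta_J^\sigma=\prod_{i\in J}\eta_i^\sigma,\qquad u_\sigma=\sum_{i\in I}\eta_i^\sigma,\qquad\mbox{so that}\qquad
u_\sigma^j=j!\sum_{|J|=j}\eta_J^\sigma .
\]
By (\ref{abel}) all power sums of the $u_\sigma$, $\sigma\in{\cal S}$, vanish. Hence $\prod_{\sigma\in{\cal S}}(1-\tau u_\sigma)=1$ for an indeterminate $\tau$, and
\begin{equation}
\begin{split}
\prod_{\sigma\notin{\cal O}}(1-\tau u_\sigma)&=\prod_{\sigma\in{\cal O}}(1-\tau u_\sigma)^{-1}\\
&=\exp\Big(\sum_{\emptyset\ne J'\subset I}(|J'|-1)!\,\tau^{|J'|}\sum_{\sigma\in{\cal O}}\eta_{J'}^\sigma\Big).
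\end{split}
\label{newton}
\end{equation}
The left side has degree at most $k-e$ in $\tau$. On the right side, the part which contains exactly the symbols $\theta_i$, $i\in J$, is
\begin{equation}
\tau^{|J|}\sum_{\Pi}\ \prod_{J'\in\Pi}\Big((|J'|-1)!\sum_{\sigma\in{\cal O}}\eta_{J'}^\sigma\Big),
\label{part}
\end{equation}
where $\Pi$ runs over the partitions of $J$ into nonempty blocks.

By (\ref{lead}), the sum $\sum_{\sigma\in{\cal O}}\eta_{J'}^\sigma$ has no exponent below $\gamma_{J'}=\sum_{i\in J'}\gamma_i$. By orthogonality of characters, its coefficient at $h^{\gamma_{J'}}$ is $e\prod_{i\in J'}\theta_iC_i\langle\gamma_i\rangle$ if $J'$ is a zero sum, and zero otherwise. The coefficient of $\tau^{|J|}h^{\gamma_J}$ in (\ref{part}) is therefore
\[
\Big(\sum_{\Pi}\ \prod_{J'\in\Pi}e\,(|J'|-1)!\Big)\prod_{i\in J}\theta_iC_i\langle\gamma_i\rangle ,
\]
where now $\Pi$ runs over the partitions into zero sums. If $J$ is a nonempty zero sum, the bracket is a positive integer. The last product is nonzero because the $\gamma_i$ are independent. So $\tau^{|J|}$ occurs in (\ref{newton}), and (\ref{short}) follows.

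{\it (v) Counting.} Let $J$ be a maximal zero sum, possibly empty, and put $w=|I\setminus J|$. No nonempty subset of $I\setminus J$ is a zero sum. Let $\Lambda'\subset\Lambda$ be the subgroup generated by the $\psi_i$, $i\in I\setminus J$, and let $e'$ be its order. Arrange these $w$ elements so that the first $\rho$ of them generate $\Lambda'$, each lying outside the subgroup generated by its predecessors.

The first $\rho$ elements have $2^\rho$ distinct subsums, counting the empty one. Each further element $\psi$ adds at least one new subsum. Otherwise the set of previous subsums would be stable under addition of $\psi$. It would then contain $-\psi$, and we would have a nonempty zero sum. Hence $e'\ge2^\rho+w-\rho$, and in particular $w\le e-1$.

The group $\Lambda$ is generated by at most $\rho+\log_2(e/e')$ elements, and so is its subquotient $Z$. Since $2\rho\le2^\rho$,
\[
w+m\le e'+2\rho-2^\rho+\log_2(e/e')\le e'+\frac{e}{e'}-1\le e .
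\]
Together with (\ref{short}) this gives
\[
|I_0|\le|J|+w+m\le(k-e)+w+m\le k .
\]
If $r\nmid k$, then $m=0$ by (\ref{m0}), and $w\le e-1$ gives $|I_0|\le k-1$. \hfill$\Box$

\medskip
{\bf Examples: tops, pendulums and the H\'enon--Heiles system.} After a complex rescaling, an asymmetric Euler top is described by $\dot\xi_1=\xi_2\xi_3$ and its cyclic permutations. The finite map
\[
q=\tfrac13(\xi_1^2+\xi_2^2+\xi_3^2),\qquad p=\xi_1\xi_2\xi_3,\qquad
a=\xi_1^2\xi_2^2+\xi_2^2\xi_3^2+\xi_3^2\xi_1^2-3q^2
\]
carries it onto the general system. Thus $n$ tops have a nondegenerate rational representation of size $2\lceil n/2\rceil$.

On the other hand, take the integrals $h=\xi_1^2-\xi_2^2$ and $c=(\xi_1^2-\xi_3^2)/h$. Dividing $\xi$ by $s=\sqrt h$ makes the level curve independent of $h$ and the velocity proportional to $s$. The involution $\xi\mapsto-\xi$ fixes the point at infinity in the direction $(1,1,1)$, so it is the inversion of the group law with this origin. Hence the level curve has the form (\ref{tw}) with $r=2$ and $\alpha,\beta,\nu\in{\bf C}(c)$. By Proposition 2, {\it the least size for $n$ Euler tops is $2\lceil n/2\rceil$}.

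For pendulums $\ddot\phi_i=-\nu_i^2\sin\phi_i$ put
\[
q_i=\frac{1-\cos\phi_i}{2},\qquad p_i=\frac{\dot\phi_i\sin\phi_i}{4\nu_i},\qquad c_i=q_i+\frac{\dot\phi_i^2}{4\nu_i^2}.
\]
This gives (\ref{dyn}) in Legendre form. By (\ref{three}), three pendulums have a nondegenerate $2\times2$ representation rational in $\cos\phi_i,\sin\phi_i,\dot\phi_i$. Their tori have no free scales, so the hypothesis of Proposition 2 cannot be dropped.

Consider finally case ({\bf i}) of the H\'enon--Heiles system \cite{for,es}, with the integrals
\begin{align*}
H&=\tfrac12(\dot Q_1^2+\dot Q_2^2)+Q_1Q_2^2+\tfrac13Q_1^3+a(Q_1^2+Q_2^2),\\
H'&=\dot Q_1\dot Q_2+\tfrac13Q_2^3+Q_1^2Q_2+2aQ_1Q_2 .
\end{align*}
The affine substitution
\[
q_{1,2}=-\tfrac16(Q_1\pm Q_2+a),\qquad p_{1,2}=-\tfrac1{12}(\dot Q_1\pm\dot Q_2)
\]
brings it to the form (\ref{dyn}) with $\nu_1=\nu_2=1$ and
\[
a_1=a_2=-\frac{a^2}{12},\qquad b_{1,2}=\frac1{72}\Big(H\pm H'-\frac23a^3\Big).
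\]
If $a\ne0$, condition (\ref{cond}) holds for generic $H,H'$. Then (\ref{lm}), (\ref{abd}), (\ref{expl}) give a nondegenerate $2\times2$ representation rational in the coordinates and momenta, and the poles of $M$ lie among $\lambda=0,\pm1,\pm i,\infty$. If $a=0$, the system has free scales $h_i=b_i$ of order six, and Proposition 2 gives $N\ge3$. So in this case the known size three \cite{for} cannot be lowered by any nondegenerate rational Lax matrix.

In the same way $N\ge n$ for $n$ homogeneous cubic oscillators. This also holds for the quartic Hamiltonian $\sum_i(\Pi_i^2+Q_i^4)$, where $\Pi_i$ are the momenta. Indeed, $x=Q+i\Pi/Q^0$ is to be replaced by $x=Q^2+i\Pi$, $y=\sqrt2\,Qx$, which takes the level curve $\Pi^2+Q^4=h$ to $y^2=x^3+hx$, a torus (\ref{tw}) with $r=4$.

\medskip
{\bf Concluding remarks.} In the proof of the lower bound, the spectral parameter and the moduli $\alpha_i,\beta_i$ were absorbed into the algebraically closed field ${\cal F}$. The bound is therefore unchanged if $\lambda$ runs over an elliptic curve, or any other algebraic curve independent of the $h_i$. It is also unchanged if $L$ depends algebraically on the moduli, for example through Jacobi moduli and their complements. What cannot be adjoined are the roots $s_i$. Once they are allowed, Proposition 1 gives size $2\lceil n/3\rceil$.

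We have not determined the least size in this wider class for $n\ge4$, nor the least size of a matrix with irreducible spectral curve when $n>2$. An $r$--matrix for (\ref{expl}), which would be needed for the quantum problem that motivated \cite{es}, is not constructed here.

\end{document}
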